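\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathfrak{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{A short proof of the quantitative Neumann lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorokhovsky, Matte Bon and Tamuz proved that in an infinite group with a finite symmetric generating set $S$, it takes at least $\sqrt{r}/(4|S|)$ cosets of infinite index subgroups to cover the ball of radius $r$. Their proof rests on a heat kernel estimate. We give a short, self-contained proof by counting words, which yields the better bound $\sqrt{(r+1)/(2|S|)}$.
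\end{abstract}

\maketitle

\section{Introduction}

Fix a group $G$ with a finite, nonempty, symmetric generating set $S$, and write $B_r$ for the set of products of at most $r$ elements of $S$. All cosets in this note are right cosets. By a lemma of B.~H.~Neumann~\cite{Neumann}, finitely many cosets of infinite index subgroups never cover $G$. To quantify this, Gorokhovsky, Matte Bon and Tamuz~\cite{GMT} introduced the \emph{coset covering function} of an infinite group: $\cC_{G,S}(r)$ is the least number of such cosets whose union contains $B_r$. Their main theorem \cite[Theorem~1]{GMT} is the universal bound
\[
  \cC_{G,S}(r)\geq \frac{\sqrt r}{4|S|}.
\]
We give an elementary proof of it, with a better dependence on $|S|$.

\begin{maintheorem}\label{thm:main}
If $G$ is infinite, then for every integer $r\geq 0$,
\[
  \cC_{G,S}(r)>\sqrt{\frac{r+1}{2|S|}}.
\]
\end{maintheorem}

The proof in \cite{GMT} is a union bound for the position of the simple random walk at time $r$. Its difficulty lies in an estimate of Lyons \cite[Lemma~3.4 and the remarks after it]{Lyons}, by which each coset has probability at most $4|S|/\sqrt r$. That estimate is proved through a Nash-type inequality for the two-step chain, a resulting $\ell^2\to\ell^\infty$ bound on powers of the Markov operator, and duality.

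We keep the union bound, but use all times up to $r$ at once. This amounts to giving each word of length $n\leq r$ the weight $|S|^{-n}$. The analytic estimate can then be replaced by one observation: when the cosets of a subgroup are listed from heaviest to lightest, consecutive weights differ by at most $|S|$. To see this, one deletes the last letter of each word. The complete proof consists of \S\ref{sec:prelim} and the first proof in \S\ref{sec:proofs}, and it uses no outside result.

The ingredients have precedents in the theory of Markov chains. The weight of a coset is the expected number of visits that the random walk pays to it, and bounds of order $\sqrt r$ on such expectations are classical for regular graphs \cite[Proposition~6.16]{AF}. Following the total mass of the $j$ heaviest states is an idea of Lov\'asz and Simonovits~\cite{LS}. The principle that a large drop in sorted visit counts forces a small cut is used by Lov\'asz and Kannan~\cite{LK} and, for PageRank, by Andersen and Chung~\cite{AC}; Claim~\ref{clm:gap} below is an instance of it. The contribution of this note is to observe that this principle alone gives the covering bound, and that it is nearly immediate here because each generator permutes the cosets.

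Neumann also showed that if $N$ cosets cover $G$, then one of the subgroups has index at most $N$. Our argument gives an effective form of this sharper statement.

\begin{maintheorem}\label{thm:index}
Let $G$ be finite or infinite. If $B_r\subseteq H_1g_1\cup\dots\cup H_Ng_N$ and $r\geq |S|N^3$, then $[G:H_i]\leq N$ for some $i$.
\end{maintheorem}

Lyons's estimate is used once more in \cite{GMT}, to obtain better lower bounds when the random walk is slow. We recover these in \S\ref{sec:slow}. The upper bounds in \cite{GMT} and the theorem there on property~(T) do not depend on that estimate, and we do not revisit them.

\subsection{Open questions}
Our proof does not improve the exponent $1/2$, and so does not decide whether $\cC_{G,S}$ can be sublinear \cite[Question~1.1]{GMT}. Theorem~\ref{thm:main} also suggests asking whether the size of the generating set matters at all.

\begin{question}
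Is there an absolute constant $c>0$ such that $\cC_{G,S}(r)\geq c\sqrt r$ for all infinite $G$, all $S$ and all $r$?
\end{question}

\section{Preliminaries}\label{sec:prelim}

\subsection{The weight of a set}
Fix $r\geq 0$ and put $d=|S|$. Give each word $s_1\cdots s_n$ in the alphabet $S$, reduced or not, of length $0\leq n\leq r$, the weight $d^{-n}$. For $E\subseteq G$, let $w(E)$ be the total weight of those words whose product lies in $E$. The words of any one length have total weight $1$, so
\begin{equation}\label{eq:total}
  w(B_r)=w(G)=r+1.
\end{equation}
Deleting the last letter $s$ from a nonempty word with product in $E$ leaves a word that is $d$ times as heavy and has product in $Es^{-1}$. The empty word has weight $1$. Hence
\begin{equation}\label{eq:last}
  w(E)\leq 1+\frac1d\sum_{s\in S}w(Es^{-1}).
\end{equation}

\subsection{The weights of the cosets of a subgroup}
Let $H$ be a subgroup of $G$. Only finitely many cosets of $H$ have positive weight, so we can list all its cosets as $C_1,C_2,\ldots$ in such a way that the weights $w_j=w(C_j)$ satisfy $w_1\geq w_2\geq\cdots$.

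\begin{claim}\label{clm:gap}
If $1\leq j<[G:H]$, then $w_j-w_{j+1}\leq d$.
\end{claim}

\begin{proof}
Let $E=C_1\cup\dots\cup C_j$. Each $Es^{-1}$ is again a union of $j$ cosets of $H$, so it weighs at most $w(E)$. Since $\emptyset\neq E\neq G$ and $S$ generates $G$, at least one $Es^{-1}$ differs from $E$. That set contains some $C_i$ with $i>j$, so it weighs at most
\[
  w_1+\dots+w_{j-1}+w_{j+1}=w(E)-(w_j-w_{j+1}).
\]
Thus \eqref{eq:last} gives $w(E)\leq 1+w(E)-(w_j-w_{j+1})/d$.
\end{proof}

\section{Proofs}\label{sec:proofs}

A cover by few cosets must contain a heavy one. By Claim~\ref{clm:gap}, many other cosets of the same subgroup are then almost as heavy, and there is not enough weight for all of them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $N$ cosets of infinite index subgroups cover $B_r$. By \eqref{eq:total}, one of them, say $Hg$, weighs at least $(r+1)/N$. List the cosets of $H$ as above. Then $w_1\geq (r+1)/N$, so Claim~\ref{clm:gap} gives
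\begin{equation}\label{eq:heavy}
  w_j\geq \frac{r+1}{N}-(j-1)d.
\end{equation}
Summing over $j=1,\ldots,2N$, we get
\[
  r+1\geq w_1+\dots+w_{2N}\geq 2(r+1)-dN(2N-1).
\]
Therefore $r+1\leq dN(2N-1)<2dN^2$.
\end{proof}

This proof looked at only $2N$ cosets of $H$. Looking at only $N+1$ of them gives the second theorem.

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Suppose that every $H_i$ has index greater than $N$. Choose $i$ with $w(H_ig_i)\geq (r+1)/N$ and put $H=H_i$. By Claim~\ref{clm:gap}, inequality \eqref{eq:heavy} holds for $j=1,\ldots,N+1$. Summing,
\[
  r+1\geq \frac{N+1}{N}(r+1)-\frac{dN(N+1)}{2}.
\]
Hence $r+1\leq dN^2(N+1)/2\leq dN^3$, contrary to the hypothesis.
\end{proof}

\subsection{Groups with a slow random walk}\label{sec:slow}
Let $G$ be infinite, let $\mu$ be a probability measure whose support is finite and generates $G$, and let $\delta$ be the least positive value of $\mu$. Write $Z_n$ for the product of $n$ independent $\mu$-distributed elements, with $Z_0$ the identity. If $Z_n$ tends to stay in $B_r$ for a long time, then we can afford to count longer words.

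\begin{proposition}\label{prop:slow}
If $\PP[Z_n\in B_r]\geq c>0$ for $n=0,\ldots,m$, then
\[
  \cC_{G,S}(r)\geq c\sqrt{\delta(m+1)/2}.
\]
\end{proposition}

\begin{proof}
Now let $w(E)=\sum_{n=0}^m\PP[Z_n\in E]$, so that $w(G)=m+1$ and $w(B_r)\geq c(m+1)$. Conditioning on the last step gives
\[
  w(E)\leq 1+\sum_s\mu(s)\,w(Es^{-1}).
\]
Let $H$ have infinite index, and list its cosets by weight. With this inequality in place of \eqref{eq:last}, and the support of $\mu$ in place of $S$, the proof of Claim~\ref{clm:gap} ends with $w(E)\leq 1+w(E)-\delta(w_j-w_{j+1})$. So consecutive weights differ by at most $1/\delta$. Writing $x_+=\max(x,0)$, we obtain
\[
  m+1\geq\sum_{j\geq 0}(w_1-j/\delta)_+
  \geq\int_0^\infty (w_1-t/\delta)_+\,\mathrm{d}t=\frac{\delta w_1^2}{2}.
\]
Thus every coset of an infinite index subgroup has weight at most $\sqrt{2(m+1)/\delta}$. Dividing $w(B_r)$ by this bound finishes the proof.
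\end{proof}

Suppose that $f$ is nondecreasing and $\PP[Z_n\in B_{f(n)}]\geq c$ for all $n$. Then the proposition applies to every $m$ with $f(m)\leq r$. This is \cite[Theorem~3.1]{GMT}, with the factor $\delta/4$ improved to $\sqrt{\delta/2}$. In particular, if $\inf_n\PP[Z_n\in B_{\sqrt n}]>0$, as is the case for the cautious random walks considered in \cite{GMT}, then taking $m=r^2$ gives the linear lower bound of \cite[Theorem~2]{GMT}.

\begin{thebibliography}{9}

\bibitem{AF}
D.~Aldous and J.~A.~Fill, \emph{Reversible Markov chains and random walks on graphs}, unfinished monograph, 2002, recompiled 2014.

\bibitem{AC}
R.~Andersen and F.~Chung, \emph{Detecting sharp drops in PageRank and a simplified local partitioning algorithm}, Theory and Applications of Models of Computation, Lecture Notes in Comput. Sci. \textbf{4484}, Springer, 2007, 1--12.

\bibitem{GMT}
E.~Gorokhovsky, N.~Matte Bon and O.~Tamuz, \emph{A quantitative Neumann lemma for finitely generated groups}, arXiv:2203.11099, 2022.

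\bibitem{LK}
L.~Lov\'asz and R.~Kannan, \emph{Faster mixing via average conductance}, Proc. 31st ACM Symposium on Theory of Computing, 1999, 282--287.

\bibitem{LS}
L.~Lov\'asz and M.~Simonovits, \emph{The mixing rate of Markov chains, an isoperimetric inequality, and computing the volume}, Proc. 31st IEEE Symposium on Foundations of Computer Science, 1990, 346--354.

\bibitem{Lyons}
R.~Lyons, \emph{Asymptotic enumeration of spanning trees}, Combin. Probab. Comput. \textbf{14} (2005), 491--522.

\bibitem{Neumann}
B.~H.~Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954), 236--248.

\end{thebibliography}

\end{document}
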